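\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Yb}{\mathbf{Y}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\ch}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
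\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Distal actions with optimal spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\eta\ge1$ be a countable ordinal and let $r\ge2$. We construct an essentially free distal action of rank $\eta$ of the free group $F_r$ whose spectral gap is exactly $1-\sqrt{2r-1}/r$, the largest possible value. We also show that every nonatomic strongly ergodic $F_r$-system is the base of a strongly ergodic canonical distal tower of height $\eta$ with arbitrarily prescribed infinite compact groups as fibres. Both results strengthen a theorem of Glasner and Weiss on $F_3$. It follows that every large group has strongly ergodic distal actions of all countable ranks.
\end{abstract}

\maketitle

\section*{Introduction}

Glasner and Weiss \cite{GW1} proved that the free group $F_3$ has strongly ergodic distal actions of every countable rank. In this paper we strengthen their theorem in three ways.

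\begin{enumerate}
\item \emph{The optimal gap, for every $r\ge2$.} The group $F_r$ has essentially free distal actions of every countable rank $\eta\ge1$ with spectral gap exactly $1-\sqrt{2r-1}/r$ (Theorem \ref{main}). No nonatomic action has a larger gap, and no nonatomic action of $F_1=\Z$ is strongly ergodic.
\item \emph{Any base and any fibres.} Over every nonatomic strongly ergodic $F_r$-system there is a strongly ergodic canonical distal tower of any countable height, whose fibres are any prescribed infinite homogeneous spaces of compact metrizable groups (Theorem \ref{anybase}).
\item \emph{Other groups.} Every countable group with a finite index subgroup mapping onto $F_2$ has distal actions with spectral gap of every countable rank (Corollary \ref{large}).
\end{enumerate}

In \cite{GW1} two generators provide the expansion and the third builds the tower. Here the tower is built on a small set of edges of the Schreier graph, and the expansion comes from random cocycles. To reach the optimal constant we also show that a random covering of a finite regular bipartite graph can, with high probability, be made into a Ramanujan covering by changing a vanishing proportion of its edges (Proposition \ref{near}).

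\section{Preliminaries}

\subsection{Distal towers}

A \emph{system} $\Xb$ is a measure preserving action of a countable group on a standard probability space. Every system can be modelled by homeomorphisms of a compact metric space. We identify factors with invariant $\sigma$-algebras, and refer to \cite{Gl} and \cite[Section 3]{IT} for the facts in this subsection.

An extension $\Xb\to\Yb$ of ergodic systems is \emph{compact} if $L^2(X)$ is spanned by finitely generated invariant $L^\infty(Y)$-modules. Equivalently, it is a skew product with fibre $G/H$, given by a cocycle into a compact metrizable group $G$. For any factor $\Yb$ of an ergodic system $\Xb$, the \emph{canonical tower over $\Yb$} starts with $\Xb_0=\Yb$. The factor $\Xb_{\al+1}$ is the largest compact extension of $\Xb_\al$ in $\Xb$, and at limit ordinals one takes joins. If the tower reaches $\Xb$, the first ordinal at which it does so is its \emph{height}. When $\Yb$ is trivial, $\Xb$ is then called \emph{distal} and the height is its \emph{rank}.

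A finitely generated invariant module over $\Yb$ has a relatively orthonormal basis $(f_i)$. The projection onto it has the kernel $\sum f_i(x)\overline{f_i(x')}$, which is an invariant function on $X\times_YX$. This gives the following standard criterion (compare \cite[Lemma 2.8]{BF}).

\begin{lem}\label{crit}
Let $\Xb\to\Yb'\to\Yb$ be ergodic systems with $\Yb'\to\Yb$ compact. If every invariant function in $L^2(X\times_YX)$ lies in $L^2(Y'\times_YY')$, then $\Yb'$ is the largest compact extension of $\Yb$ in $\Xb$.
\end{lem}

\begin{lem}\label{trunc}
Suppose that the canonical tower of $\Xb$ over a compact system $\Yb$ reaches $\Xb$ and has height $\eta\ge1$. Then $\Xb$ has a factor which contains $\Yb$ and is distal of rank $\eta$.
\end{lem}

\begin{proof}
Let $(\Db_\al)$ be the canonical tower over the trivial system. If $\Db_\al\subset\Xb_\al$, then $\Db_{\al+1}\vee\Xb_\al$ is compact over $\Xb_\al$. By induction $\Db_\al\subset\Xb_\al\ne\Xb$ for all $\al<\eta$. Since $\Xb$ is distal, $\Db_\al\neq\Db_{\al+1}$ for these $\al$. So $\Db_\eta$ has rank $\eta$, and it contains $\Db_1\supset\Yb$.
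\end{proof}

\subsection{Strong ergodicity and spectral gap}

A system is \emph{strongly ergodic} if $\mu(B_n)(1-\mu(B_n))\to0$ whenever $\mu(\ga B_n\triangle B_n)\to0$ for all $\ga$. It has \emph{spectral gap} if the space $L^2_0$ of functions of mean zero has no almost invariant unit vectors. The second property implies the first, and both pass to factors.

For $\Z$, Zimmer \cite{Z} constructed ergodic extensions by arbitrary compact metrizable groups, and Beleznay and Foreman \cite{BF} constructed ergodic distal systems of all countable ranks. Glasner and Weiss \cite{GW2} prescribed both the base and the fibres of the canonical tower. For Kazhdan groups, on the other hand, ergodic distal systems are compact. This is due to Chifan and Peterson and, independently, to Ibarluc\'ia and Tsankov \cite{IT}. Rigidity properties of strongly ergodic distal systems were found in \cite{ITD,IT}, and a criterion for strong ergodicity of abelian skew products is given in \cite{HMV}. The first noncompact strongly ergodic distal systems are those of \cite{GW1}. Their base and fibres are products of groups $SL_2(\Z/p\Z)$, and their expansion comes from \cite{BGS}.

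Until Section \ref{other} the acting group is $\Ga=F_r$, $2\le r<\infty$, with a free basis $S$. Put
$$
q=2r-1,\qquad \rho=\frac{\sqrt{2r-1}}{r},\qquad Tf(x)=\frac1{2r}\sum_{s\in S}\big(f(sx)+f(s^{-1}x)\big).
$$
The \emph{gap} of $\Xb$ is $1-\la$, where $\la$ is the top of the spectrum of $T$ on $L^2_0(X)$. Every nonatomic system satisfies the Alon--Boppana bound
\begin{equation}\label{AB}
1-\la\le1-\rho.
\end{equation}
Indeed, if $\ell_k$ is the return probability at time $k$ of the lazy random walk on $\Ga$, then
$$
\ell_k\,\mu(B)\le\big\langle(\tfrac{1+T}2)^k\ch_B,\ch_B\big\rangle\le\mu(B)^2+(\tfrac{1+\la}2)^k\mu(B).
$$
Divide by $\mu(B)$, let $\mu(B)\to0$, and use Kesten's formula $\ell_k^{1/k}\to(1+\rho)/2$ \cite{Ke}.

A system, finite or not, is \emph{bipartite} if there is a measurable function $\chi$ with values $\pm1$ such that $\chi(sx)=-\chi(x)$ for $s\in S$. It is \emph{bipartite Ramanujan} if in addition $\|T\|\le\rho$ on $\{1,\chi\}^\perp$. A nonatomic bipartite Ramanujan system attains equality in \eqref{AB}.

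\subsection{Cocycles and energy}

Let $\Yb=(Y,\nu)$ be a $\Ga$-system. Its Schreier graph has the edge set $E=S\times Y$, where $e=(s,y)$ goes from $e^-=y$ to $e^+=sy$. Let $m$ be the product of the uniform probability on $S$ with $\nu$. Since $\Ga$ is free, a cocycle with values in a group $W$ is the same thing as a measurable map $E\to W$. A cocycle $\beta:E\to\Aut(Z)$, where $Z$ is a probability space, defines the skew product $\Yb\times_\beta Z$ by $s(y,z)=(sy,\beta(s,y)z)$.

Let $u$ be a cocycle into the unitary group of a separable Hilbert space $\Hcal$. It defines a representation of $\Ga$ on $L^2(Y;\Hcal)$ by $(U_u(s)f)(sy)=u(s,y)f(y)$. Let $T_u$ be the average of the $2r$ operators $U_u(s)^{\pm1}$, and define the \emph{energy}
$$
\En_u(f)=\int_E\|f(e^+)-u(e)f(e^-)\|^2\,dm=2\langle(1-T_u)f,f\rangle .
$$
For the trivial cocycle we write $\En$. Note that $\sqrt{\En_u}$ is a seminorm bounded by $2\|\cdot\|_2$, and that $\En(\|f(\cdot)\|)\le\En_u(f)$. If $\Yb$ is bipartite, then $\chi T_u\chi=-T_u$, so the spectrum of $T_u$ is symmetric.

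A \emph{unit section} is a function $f$ with $\|f(y)\|=1$ almost everywhere. Let $\kappa(u)$ be the infimum of $\En_u$ over unit sections. For a unit section $f$,
\begin{equation}\label{lip}
|\En_u(f)-\En_{u'}(f)|\le4\,m(u\ne u').
\end{equation}
For $\beta:E\to\Aut(Z)$, the symbols $T_\beta$ and $\kappa(\beta)$ refer to $\Hcal=L^2_0(Z)$.

\subsection{Coverings of finite graphs}\label{cov}

Let $Y$ be a finite transitive bipartite $\Ga$-set with edge set $E$. Each $\sigma\in\Omega_d=\Sym(d)^E$ defines a \emph{covering} $Y_\sigma=Y\times_\sigma\{1,\dots,d\}$. We give $\Omega_d$ the uniform measure. A scalar or vector valued function on $Y_\sigma$ is \emph{new} if its sum over every fibre is zero. Let $p_\sigma$ be the characteristic polynomial of the adjacency operator $2rT$ on the new scalar functions.

The \emph{matching polynomial} of a loopless multigraph $\Gcal$ with $|\Gcal|$ vertices is $M_\Gcal(x)=\sum_k(-1)^km_kx^{|\Gcal|-2k}$, where $m_k$ counts the matchings with $k$ edges. A \emph{random swap} is a random permutation equal to a fixed transposition with some probability in $[0,1]$, and to the identity otherwise. A uniform permutation can be written as a product of independent random swaps \cite{MSS4}. The next theorem extends work of Marcus, Spielman and Srivastava \cite{MSS1,MSS4}.

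\begin{thm}[Hall, Puder and Sawin {\cite[Theorem 1.8 and Section 4]{HPS}}]\label{HPS}
\leavevmode
\begin{enumerate}
\item For uniform $\sigma\in\Omega_d$, the polynomial $\Ex p_\sigma$ is the average of the matching polynomials of the coverings $Y_{\sigma'}$, $\sigma'\in\Omega_{d-1}$.
\item If each $\sigma(e)$ is a product of random swaps, and all these swaps are independent, then $\Ex p_\sigma$ has only real roots.
\end{enumerate}
\end{thm}

\begin{thm}[Bordenave and Collins \cite{BC}]\label{BC}
Let $a_1,\dots,a_n$ be square matrices of the same size. Let $\sigma_1,\dots,\sigma_n$ be independent uniform $d\times d$ permutation matrices, restricted to the vectors of sum zero. As $d\to\infty$, the norm of $\sum(a_i\otimes\sigma_i+a_i^*\otimes\sigma_i^*)$ converges in probability to the norm obtained on replacing the $\sigma_i$ by the generators of $F_n$ in its regular representation.
\end{thm}

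In particular, if $v:E\to U(k)$ is a fixed cocycle, lifted to $Y_\sigma$, then the norm of $T_v$ on the new functions tends to $\rho$ in probability. Indeed, the limit operator is a twisted Markov operator on a union of $2r$-regular trees, and on a tree the twist can be removed by a change of basis at each vertex.

\section{Building a tower on a small set of edges}\label{towers}

In this section and the next, $\Yb$ is a nonatomic strongly ergodic $\Ga$-system. A function $f$ on $Y$ is \emph{invariant off} a set $A\subset E$ if $f(e^+)=f(e^-)$ for almost every $e\notin A$. We call $A$ \emph{removable} if all such functions are constant. The first half of the next proof is a well known argument; compare \cite[Proposition 5.2]{Ga}.

\begin{lem}\label{remov}
There are removable sets of arbitrarily small positive measure.
\end{lem}

\begin{proof}
Let $0<\ep<1/3$. Choose $0<\delta<\ep$ so that $\En(\ch_B)\le\delta$ forces $\nu(B)<\ep$ or $\nu(B)>1-\ep$, and take $A_0\subset E$ of measure $\delta$. The sets invariant off $A_0$ form a $\sigma$-algebra and satisfy this dichotomy. Those of measure less than $\ep$ are therefore closed under countable unions. The complement $C$ of the largest one is an atom of the $\sigma$-algebra, and $\nu(C)>1-\ep$. If $\nu(C)=1$, then $A_0$ is removable.

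Otherwise choose measurably, for almost every $y\notin C$, an edge $e(y)$ joining $y$ to a vertex closer to $C$. Put
$$
A=\big(A_0\cup(S\times(Y\setminus C))\big)\setminus\{e(y):y\notin C\}.
$$
The chosen edges have measure at most $\nu(Y\setminus C)/r$. Since $r\ge2$, we get $0<m(A)<2\ep$. Every edge inside $C$ which avoids $A_0$ also avoids $A$, so a function invariant off $A$ is constant on $C$. Following the edges $e(y)$, we see that it is constant on $Y$.
\end{proof}

Let $\eta\ge1$ be a countable ordinal. For $\al<\eta$ let $Z_\al=G_\al/H_\al$ be a homogeneous space of a compact metrizable group, with its invariant probability measure. Call this sequence \emph{admissible} if no $Z_\al$ is a point and $Z_\al$ is infinite whenever $\al+1<\eta$. The fibres of a canonical tower always form an admissible sequence, because a finite extension followed by a compact one is compact (see also \cite{GW2}).

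Fix an admissible sequence and put
$$
G=\prod_{\al<\eta}G_\al,\qquad Z_{<\al}=\prod_{\zeta<\al}Z_\zeta,\qquad Z=Z_{<\eta}.
$$
The group $G$ acts transitively on $Z$. For every $\al$ fix a countable dense subset of $G_\al$ and a countable algebra of Borel sets separating the points of $Z_{<\al}$. When the groups are profinite we use the algebra of clopen sets. For $g$ in the dense subset and $B$ in the algebra, consider the transformation of $Z$ which replaces $z_\al$ by $gz_\al$ if $z_{<\al}\in B$ and changes nothing else. These transformations are invertible and measure preserving. Enumerate them, over all $\al,g,B$, as $w_1,w_2,\dots$.

Given disjoint sets $A_1,A_2,\ldots\subset A\subset E$ of positive measure and a cocycle $c:E\to G$, define
\begin{equation}\label{beta}
\beta(e)=
\begin{cases}
c(e)w_n&\text{if } e\in A_n,\\
c(e)&\text{if } e\notin\bigcup_nA_n,
\end{cases}
\qquad\qquad \Xb=\Yb\times_\beta Z .
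\end{equation}
Each $X_\al=Y\times Z_{<\al}$ is a factor of $\Xb$, and $\Xb_{\al+1}$ is a skew product over $\Xb_\al$ with fibre $Z_\al$ and a cocycle into $G_\al$.

\begin{prop}\label{tower}
Suppose that $A$ is removable and that $\kappa(\pi\circ c)>4m(A)$ for every nontrivial irreducible representation $\pi$ of $G$. Then $\Xb$ is ergodic, and $(\Xb_\al)_{\al\le\eta}$ is its canonical tower over $\Yb$.
\end{prop}

\begin{proof}
Fix $\al\le\eta$ and let $\Hcal=L^2(Z\times_{Z_{<\al}}Z)$, on which $G$ and the $w_n$ act diagonally. An invariant function in $L^2(X\times_{X_\al}X)$ is a map $F:Y\to\Hcal$ with $F(e^+)=\beta(e)F(e^-)$. Decompose $\Hcal$ into irreducible representations of $G$. The norm of each component of $F$ is invariant off $A$, hence constant. A nonzero component in a nontrivial representation $\pi$ would therefore give $\kappa(\pi\circ c)\le4m(A)$. So the values of $F$ are fixed by $G$, and $F$ itself is invariant off $A$. Thus $F$ is a single vector of $\Hcal$, fixed by $G$. The equation on $A_n$ shows that it is also fixed by $w_n$. The case $\al=\eta$ proves ergodicity.

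Let $\al<\eta$. For $\al<\zeta\le\eta$ let $F_\zeta$ be the conditional expectation of $F(z,z')$ given $(z_{<\zeta},z'_{<\zeta})$. It too is fixed by all the $w_n$. Suppose that $\al<\zeta<\eta$. Then $Z_\al$ is infinite, so $z_\al\ne z'_\al$ almost surely. Hence some set $B$ of our algebra contains $z_{<\zeta}$ but not $z'_{<\zeta}$. The transformations associated with $B$ and with its complement move $z_\zeta$ and $z'_\zeta$ separately, by a dense set of elements of $G_\zeta$. By Fubini's theorem $F_{\zeta+1}$ does not depend on $(z_\zeta,z'_\zeta)$, that is, $F_{\zeta+1}=F_\zeta$. Using martingale convergence at limit ordinals we obtain $F=F_{\al+1}$. Now apply Lemma \ref{crit}.
\end{proof}

\section{Towers over an arbitrary strongly ergodic system}

We need a cocycle $c$ for which the numbers $\kappa(\pi\circ c)$ are bounded away from zero. All the thresholds below must therefore be independent of the dimension of $\pi$. We begin with a standard application of the Gaussian kernel.

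\begin{lem}\label{hilb}
For every $\ep>0$ there is $\delta(\ep)>0$ with the following property. If $f$ maps $Y$ into the unit ball of a separable Hilbert space and $\En(f)\le\delta(\ep)$, then $\|f-f(y_0)\|_2\le\ep$ for a set of points $y_0$ of positive measure.
\end{lem}

\begin{proof}
Put $V(f)=\iint\|f(y)-f(y')\|^2\,d\nu\,d\nu$. Applying strong ergodicity to level sets, we find for each $\theta>0$ a constant $C$ such that $V(g)\le\theta+C\En(g)$ for all complex functions with $|g|\le1$. For $f$ with values in a finite dimensional real space, apply this to $g=e^{i\langle\xi,f\rangle}$, where $\xi$ is a standard Gaussian vector. If $\|v-v'\|\le2$, then
$$
\Ex|e^{i\langle\xi,v\rangle}-e^{i\langle\xi,v'\rangle}|^2=2-2e^{-\|v-v'\|^2/2}
$$
lies between $\frac13\|v-v'\|^2$ and $\|v-v'\|^2$. So $V(f)\le3\theta+3C\En(f)$. By approximation this holds in every separable Hilbert space, and the lemma follows.
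\end{proof}

\begin{lem}\label{sums}
\leavevmode
\begin{enumerate}
\item For every $a>0$ there is $b>0$ such that $\kappa(\bigoplus u_i)\ge b$ for every countable family of unitary cocycles with $\kappa(u_i)\ge a$.
\item If $\beta:E\to\Aut(Z)$ and $\kappa(\beta)>0$, then $\Yb\times_\beta Z$ is strongly ergodic. It has spectral gap if $\Yb$ does.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $u=\bigoplus u_i$ and $\ep=\sqrt a/4$. Let $f=(f_i)$ be a unit section with $\En_u(f)\le\delta(\ep)$, and write $f_i(y)=\|f_i(y)\|f_i'(y)$ with unit sections $f_i'$. By Lemma \ref{hilb} the $\ell^2$-valued function $(\|f_i(y)\|)_i$ is within $\ep$ of a constant unit vector $(t_i)$. So $f$ is within $\ep$ of $(t_if_i')$, whose energy is at least $a$. Hence $\En_u(f)\ge(\sqrt a-2\ep)^2=a/4$. Take $b=\min(\delta(\ep),a/4)$.

(2) Let $F_n$ be a uniformly bounded, almost invariant sequence of functions on $Y\times Z$. Write $F_n=g_n+f_n$, where $g_n$ is the conditional expectation on $Y$ and $f_n:Y\to L^2_0(Z)$. Both $g_n$ and $\|f_n(\cdot)\|$ have energy tending to zero, so both are asymptotically constant in $L^2$. Thus $f_n=t_nf_n'+o(1)$, with scalars $t_n\ge0$ and unit sections $f'_n$. Since $t_n^2\kappa(\beta)\le\En_\beta(t_nf'_n)\to0$, the sequence $F_n$ is asymptotically constant. If $\Yb$ has spectral gap, the same argument applies to sequences bounded only in $L^2$.
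\end{proof}

The next compactness statement is close in spirit to the rigidity results of \cite{ITD,IT}.

\begin{lem}\label{net}
There are $\delta_0>0$ and integers $D(d)$, $d\ge1$, such that for every $u:E\to U(d)$ the set of unit sections with $\En_u(f)\le\delta_0$ contains a $\frac1{10}$-net, for the $L^2$-norm, with at most $D(d)$ elements.
\end{lem}

\begin{proof}
Put $\ep=1/50$ and $\delta_0=\delta(\ep)/2$. Let $f_1,\dots,f_M$ be such sections, at mutual distances at least $1/10$. It suffices to bound $M$ in terms of $d$.

Let $F(y)$ be the $d\times M$ matrix with columns $f_i(y)/\sqrt M$, and let $F=V|F|$ be its polar decomposition, with $|F|=(F^*F)^{1/2}$. The Hilbert--Schmidt norm of $|F(y)|$ is $1$. The map $F\mapsto|F|$ is unchanged by left multiplication by unitaries, and it is $\sqrt2$-Lipschitz for the Hilbert--Schmidt norm \cite{AY}. Hence $\En(|F|)\le2\delta_0$, and $|F|$ is within $\ep$ of some $|F(y_0)|$. For the contractions $R(y)=V(y)V(y_0)^*$ we have $F(y)-R(y)F(y_0)=V(y)(|F(y)|-|F(y_0)|)$. Therefore
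$$
\frac1M\sum_i\|f_i-R(\cdot)f_i(y_0)\|_2^2\le\ep^2 .
$$
For at least half of the indices the norm in this sum is at most $2\ep$. For those indices the unit vectors $f_i(y_0)\in\C^d$ are at mutual distances at least $\frac1{10}-4\ep=\ep$. This bounds $M$.
\end{proof}

Fix an increasing sequence of finite Borel partitions $\Pcal_j$ of $E$ which separates points. The largest measure $\omega_j$ of an atom of $\Pcal_j$ tends to zero.

\begin{lem}\label{random}
There is $\kappa_0>0$ such that, given $d$ and $\theta>0$, the following holds for all large $j$. Let $u:E\to U(d)$ be any random cocycle whose restrictions to the atoms of $\Pcal_j$ are independent, with $\|\Ex u(e)\|\le1/2$ for all $e$. Then $\Prob(\kappa(u)<\kappa_0)<\theta$.
\end{lem}

\begin{proof}
Let $t=\min(1/2,\delta_0/16)$ and choose $L$ with $(1-t/2)^L\le1/10$. Let $y$ have law $\nu$, and let $\ga$ be the position at time $n$ of an independent simple random walk on $\Ga$. Almost all orbits are infinite, so we can fix $n$ such that the graph distance from $y$ to $\ga y$ is at least $L$ with probability at least $9/10$. Choose measurably a geodesic $p$ from $p^-=y$ to $p^+=\ga y$, and let $\mathbf p$ be its law. Both endpoints have law $\nu$. The edges of $p$ are distinct and have the form $(s,\ga'y)$ with $|\ga'|\le n$. So there is $C=C(n,r)$ with
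\begin{equation}\label{paths}
\int\sum_{e\in p}\phi(e)\,d\mathbf p\le C\int\phi\,dm\qquad\text{for all }\phi\ge0 .
\end{equation}
Put $\kappa_0=\min(\delta_0/2,1/(5nC))$. For a cocycle $v$ let $v(p)$ be the ordered product of the $v(e)^{\pm1}$ along $p$. For a unit section $f$ set
$$
J_v(f)=\operatorname{Re}\int\langle v(p)f(p^-),f(p^+)\rangle\,d\mathbf p .
$$
By Cauchy--Schwarz and \eqref{paths} we have $2-2J_v(f)\le nC\,\En_v(f)$. Also $|J_v(f)-J_v(g)|\le2\|f-g\|_2$ for unit sections $f,g$.

Obtain $v$ from $u$ by resampling each atom of $\Pcal_j$, independently, with probability $t$. Then $v$ has the same law as $u$. We condition on $u$, and let $g_1,\dots,g_D$ be the net which Lemma \ref{net} provides for $u$. By Chebyshev's inequality, $m(u\ne v)\le2t$ except with probability $\omega_j/t$. Suppose this holds and $\kappa(v)<\kappa_0$. Take a unit section $f$ with $\En_v(f)<\kappa_0$. Then $J_v(f)\ge9/10$, and $\En_u(f)\le\delta_0$ by \eqref{lip}. Hence $J_v(g_i)\ge7/10$ for some $i$.

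On the other hand $\|\Ex(v(e)\mid u)\|\le1-t/2$. For large $j$, the edges of $p$ lie in distinct atoms with $\mathbf p$-probability at least $9/10$. If such a path has length at least $L$, then $\|\Ex(v(p)\mid u)\|\le1/10$ by independence. Thus $\Ex(J_v(g_i)\mid u)\le3/10$. By \eqref{paths}, changing $v$ on one atom $P$ changes $J_v(g_i)$ by at most $2Cm(P)$. The Efron--Stein inequality then bounds the conditional variance by $2C^2\omega_j$. A second use of Chebyshev's inequality gives
$$
\Prob(\kappa(v)<\kappa_0)\le\omega_j/t+13\,D(d)\,C^2\omega_j ,
$$
which tends to zero.
\end{proof}

We can now prove a strongly ergodic counterpart of Zimmer's theorem.

\begin{thm}\label{zimmer}
There is $\kappa_1>0$, depending only on $\Yb$, with the following property. Every compact metrizable group $G$ admits a cocycle $c:E\to G$ such that $\kappa(\pi\circ c)\ge\kappa_1$ for all separable unitary representations $\pi$ of $G$ without nonzero fixed vectors. In particular, $\Yb\times_cG$ is strongly ergodic.
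\end{thm}

\begin{proof}
Give $G$ a bi-invariant metric of diameter at most $1$. For $k\ge0$ let $\mu_k$ be the normalized restriction of Haar measure to the closed ball of radius $2^{-k}$ about the identity. For a nontrivial irreducible $\pi$ we have $\pi(\mu_0)=0$ and $\pi(\mu_k)\to1$. So there is a largest $k=k(\pi)$ with $\|\pi(\mu_k)\|\le1/2$. Each value $k$ is taken by only finitely many $\pi$, by Plancherel's theorem applied to $\mu_{k+1}$.

Let $\xi_k:E\to G$ be constant on the atoms of $\Pcal_{j_k}$, with values of law $\mu_k$, all values for all $k$ being independent. The product $c=\xi_0\xi_1\xi_2\cdots$ converges uniformly. Conditionally on the $\xi_i$ with $i\ne k(\pi)$, the cocycle $\pi\circ c$ satisfies the hypotheses of Lemma \ref{random} with $j=j_{k(\pi)}$. That lemma is uniform in the law of the cocycle. So we can choose each $j_k$, regardless of the others, in such a way that
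$$
\sum_{\pi:\,k(\pi)=k}\Prob(\kappa(\pi\circ c)<\kappa_0)<2^{-k-2}.
$$
With probability at least $1/2$ we then have $\kappa(\pi\circ c)\ge\kappa_0$ for every nontrivial irreducible $\pi$. Now apply Lemma \ref{sums}.
\end{proof}

\begin{thm}\label{anybase}
Let $2\le r<\infty$, let $\Yb$ be a nonatomic strongly ergodic $F_r$-system, and let $(G_\al/H_\al)_{\al<\eta}$ be an admissible sequence of countable length $\eta$. Then $\Yb$ has a strongly ergodic extension $\Xb$ whose canonical tower over $\Yb$ reaches $\Xb$ at height $\eta$, and in which $\Xb_{\al+1}\to\Xb_\al$ is a $G_\al/H_\al$-extension for every $\al<\eta$. If $\Yb$ has spectral gap, so does $\Xb$.
\end{thm}

\begin{proof}
Take $c$ from Theorem \ref{zimmer} for $G=\prod G_\al$, and a removable set $A$ with $0<m(A)<\kappa_1/4$. Split $A$ into sets $A_n$ of positive measure and define $\Xb$ by \eqref{beta}. Proposition \ref{tower} identifies the canonical tower. Since $G$ has no nonzero fixed vector in $L^2_0(Z)$, \eqref{lip} gives $\kappa(\beta)\ge\kappa_1-4m(A)>0$. Lemma \ref{sums}(2) completes the proof.
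\end{proof}

\section{A profinite Ramanujan base}

For the optimal gap we need a base which is exactly Ramanujan, and whose twisted operators behave like those of random coverings. Theorems \ref{HPS} and \ref{BC} give these two properties separately. The next proposition allows us to combine them.

We use the notation of Section \ref{cov}, and put $n=|Y|$ and $R=2\sqrt q=2r\rho$. Call a monic polynomial \emph{good} if its roots are real and less than $R$. Call $\sigma$ good if $p_\sigma$ is good. The distance between $\sigma,\sigma'\in\Omega_d$ is the number of pairs $(e,i)$ with $\sigma(e)i\ne\sigma'(e)i$.

\begin{prop}\label{near}
As $d\to\infty$, a uniform $\sigma\in\Omega_d$ is good with probability $e^{-o(d)}$. Consequently, for every $\theta>0$ and all large $d$, every subset of $\Omega_d$ of measure at least $1/2$ is within distance $\theta d$ of a good element.
\end{prop}

\begin{proof}
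Let $\mu_*$ be the spectral measure at a vertex of the adjacency operator of the $2r$-regular tree. It has a bounded density on $[-R,R]$, so $I=\int\log(R-t)\,d\mu_*(t)$ is finite.

\smallskip
\emph{Step 1: $\Ex p_\sigma$ is good, and $\Ex p_\sigma(R)\ge e^{n(d-1)I}$.}
We use the recursion of Heilmann and Lieb \cite{HL}; see \cite{Cs} for related comparisons with the tree. For $x>R$ let $a$ be the smaller solution of $a=1/(x-qa)$. For a loopless multigraph $\Gcal$ with degrees at most $q+1$ and a vertex $v$,
$$
M_\Gcal=xM_{\Gcal-v}-\sum_{\text{edges }vv'}M_{\Gcal-v-v'} .
$$
Induction on $|\Gcal|$ shows that $M_\Gcal(x)>0$, that $M_{\Gcal-v}(x)/M_\Gcal(x)\le a$ if $\deg v\le q$, and that for every $v$
$$
\frac{M_{\Gcal-v}(x)}{M_\Gcal(x)}\le\frac1{x-(q+1)a}=\int\frac{d\mu_*(t)}{x-t}.
$$
The last equality is the usual formula for the Green function of the tree. Since $M_\Gcal'=\sum_vM_{\Gcal-v}$, the function $\log M_\Gcal(x)-|\Gcal|\int\log(x-t)\,d\mu_*$ is nonincreasing on $(R,\infty)$. It tends to $0$ at infinity, so it is nonnegative. Hence $M_\Gcal(R)\ge e^{|\Gcal|I}$, and Theorem \ref{HPS} gives both assertions.

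\smallskip
\emph{Step 2: $\Ex\big(p_\sigma(R)\ch_{\{\sigma\text{ good}\}}\big)\ge\Ex p_\sigma(R)$.}
Write the $\sigma(e)$ as products of independent random swaps, and reveal the swaps one at a time. To each node of the resulting binary tree attach the conditional expectation $P$ of $p_\sigma$. It is a convex combination of the polynomials $P_0,P_1$ of the two children. By Theorem \ref{HPS}(2), every polynomial on the segment $[P_0,P_1]$ has real roots. If $P$ is good and $P_i(R)>0$, then $P_i$ is good, because no root can cross $R$ along the segment from $P$ to $P_i$.

We claim that at each node with $P$ good, the conditional expectation of $p_\sigma(R)\ch_{\{\sigma\text{ good}\}}$ is at least $P(R)$. This is clear at the leaves, and we argue by induction towards the root. The required inequality holds at a child with $P_i(R)>0$ by the inductive hypothesis. It holds at a child with $P_i(R)\le0$ because the random variable is nonnegative. Averaging proves the claim, which applies to the root by Step 1.

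\smallskip
\emph{Step 3: short cycles.}
Fix $k$ and $\delta>0$. Let $\mathcal B$ be the event that more than $\delta d$ vertices of $Y_\sigma$ have a $k$-ball which is not a tree. On $\mathcal B$ a greedy choice gives $j=\lceil\delta'd\rceil$ disjoint cycles of length at most $2k+1$. Here $\delta'>0$ is independent of $d$, and we take it so small that $j(2k+1)\le d/2$ for large $d$. A cycle is specified by a vertex and a word, so there are at most $2^{Cd}$ possible sets of $j$ specifications, with $C$ independent of $d$. Given one such set, follow its words in turn, revealing values of $\sigma$ as they are needed. The last edge of each cycle must be previously unrevealed and must end at a prescribed vertex. This has conditional probability at most $2/d$. Thus
\begin{equation}\label{cycles}
\Prob(\mathcal B)\le2^{Cd}(2/d)^{\delta'd}.
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
Given $\ep>0$, choose a polynomial $Q$ with $Q(t)\ge\log(R-t)$ on $[-2r,R)$ and $\int Q\,d\mu_*\le I+\ep$. Let $k=\deg Q$. At a vertex whose $k$-ball is a tree, the diagonal entry of $Q(2rT)$ is $\int Q\,d\mu_*$. Take $\delta$ small and $d$ large. Then, outside $\mathcal B$, the trace of $Q(2rT)$ on the new functions is at most $nd(I+2\ep)$. For good $\sigma$ this trace is at least $\log p_\sigma(R)$. By Steps 1 and 2,
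$$
e^{n(d-1)I}\le\Prob(\sigma\text{ good})\,e^{nd(I+2\ep)}+(4r)^{nd}\,\Prob(\mathcal B).
$$
By \eqref{cycles} the last term decays faster than any exponential. So $\Prob(\sigma\text{ good})\ge e^{-3\ep nd}$ for large $d$, which is the first assertion.

Let $\phi$ be the distance to a set of measure at least $1/2$. Reveal the $|E|d$ values $\sigma(e)i$ one at a time, as in Maurey's concentration inequality \cite{Ma}. The martingale increments of $\phi$ are at most $2$, so
$$
\Prob(|\phi-\Ex\phi|\ge x)\le2e^{-x^2/(8|E|d)}.
$$
Hence $\Ex\phi=O(\sqrt d)$, and $\Prob(\phi>\theta d)$ is exponentially small in $d$, uniformly in the set. For large $d$ this event cannot contain all the good elements.
\end{proof}

Changing a few edges is not a small perturbation in operator norm. Over a Ramanujan base, however, it is small on the part of the spectrum above $\rho$.

\begin{lem}\label{stable}
For every $\ep>0$ there is $\tau(\ep)>0$, depending only on $\ep$ and $r$, with the following property. Let $u$ be a unitary cocycle over a bipartite Ramanujan system, and let $P$ be the spectral projection of $T_u$ for $[\rho+\ep,\infty)$. Then:
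\begin{enumerate}
\item $\|\ch_BP\|\le\ep/4$ whenever $\nu(B)\le2r\tau(\ep)$;
\item $\|(T_u-T_{u'})P\|\le\ep/2$ whenever $m(u\ne u')\le\tau(\ep)$;
\item if $m(u\ne u')\le\tau(\ep)$ and $\|T_{u'}\|\le\rho$, then $\|T_u\|\le\rho+\ep$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be supported in $B$ and put $g=\|f(\cdot)\|$. Separating the components of $g$ along $1$ and $\chi$ gives
$$
(\rho+\ep)^{2k}\|Pf\|_2^2\le\langle T_u^{2k}f,f\rangle\le\langle T^{2k}g,g\rangle\le(\rho^{2k}+2\nu(B))\|f\|_2^2 .
$$
Choosing first $k$ and then $\tau$ proves (1). For (2), let $B$ be the set of endpoints of the edges where $u\ne u'$. Then $T_u-T_{u'}=(T_u-T_{u'})\ch_B$, and this operator has norm at most $2$. In (3) we get $\|T_uP\|\le\rho+\ep/2$, so $P=0$, and the spectrum is symmetric.
\end{proof}

\begin{prop}\label{base}
There is an essentially free bipartite Ramanujan system $\Yb=\varprojlim Y_j$, with the $Y_j$ finite, which has the following property. For every measurable cocycle $u$ with values in a finite group of unitary matrices, the essential spectrum of $T_u$ lies in $[-\rho,\rho]$.
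\end{prop}

\begin{proof}
Let $Y_1$ consist of two points, exchanged by each generator. Suppose that $Y_j$ is bipartite Ramanujan, and put $\ep=1/j$. By Theorem \ref{BC} and \eqref{cycles}, for large $d$ at least half of its coverings of degree $d$ have these two properties:
\begin{itemize}
\item for each of the finitely many cocycles $v$ over $Y_j$ with values in $\Sym(j)\subset U(j)$, the norm of $T_v$ on the new functions is at most $\rho+\ep/4$;
\item the $j$-ball is a tree at all but a proportion $\ep/2$ of the vertices.
\end{itemize}
By Proposition \ref{near}, one such covering $\sigma$ is within $\theta d$ of a good covering $\sigma'$, with $\theta$ as small as we please. Let $Y_{j+1}$ be the covering defined by $\sigma'$. Its new spectrum is symmetric, so it is bipartite Ramanujan. For small $\theta$, all but a proportion $\ep$ of its $j$-balls are trees.

The operators $T_v$ and $T_v'$ associated with $\sigma$ and $\sigma'$ act on the same space and preserve the new functions. Moreover $T'_v-T_v=(T'_v-T_v)\ch_B$ for a set $B$ of measure at most $3\theta$. Suppose that $T'_v$ had a new unit eigenvector $f$ with eigenvalue at least $\rho+\ep$. For small $\theta$, Lemma \ref{stable}(1) over $Y_{j+1}$ would give $\|T_vf\|\ge\rho+\ep/2$, which is false. By symmetry, $T'_v$ has norm at most $\rho+1/j$ on the new functions.

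The inverse limit $\Yb$ is bipartite Ramanujan and essentially free. Let $u$ take values in a finite group of unitary matrices, and suppose first that it is defined over some $Y_i$. Every finite dimensional representation of a finite group is contained in a permutation representation. So $T_u$ is a direct sum of finite dimensional blocks, and for large $j$ the block of the new functions on $Y_{j+1}$ has norm at most $\rho+1/j$. This proves the assertion for such $u$.

For general $u$ and $\ep>0$, choose $u'$ with values in the same group, defined over some $Y_i$, with $m(u\ne u')\le\tau(\ep)$. Let $P$ be as in Lemma \ref{stable}. On the range of $P$ we have $\langle T_{u'}f,f\rangle\ge(\rho+\ep/2)\|f\|^2$, so this range is finite dimensional. Symmetry deals with the negative spectrum.
\end{proof}

\section{Distal systems of arbitrary rank with optimal gap}

From now on $\Yb$ is the system of Proposition \ref{base}. For a unitary cocycle $u$ define its \emph{excess} $h(u)\ge0$ by
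$$
\rho\cosh h(u)=\max(\rho,\|T_u\|).
$$
We shall remove the excess by random changes on sparse sets of edges. On average such a change multiplies matrix coefficients by Haagerup's function $(1-t)^{|\ga|}$ \cite{Ha}.

In any unitary representation of $\Ga$, the average over the sphere of radius $l$ is a polynomial $\Phi_l$ in the average over $S\cup S^{-1}$. We have $\Phi_0=1$, $\Phi_1=x$ and $(q+1)x\Phi_l=q\Phi_{l+1}+\Phi_{l-1}$, so
$$
q^{l/2}\,\Phi_l(\rho\cosh z)=\frac{q-1}{q+1}\cdot\frac{\sinh(l+1)z}{\sinh z}+\frac{2\cosh lz}{q+1}.
$$
The right side is a combination of the functions $e^{jz}$, $|j|\le l$. Its coefficients are nonnegative, their sum is at most $l+1$, and the coefficient of $e^{lz}$ is at least $1/2$. Therefore, if $0\le t\le\min(h,1)$ and $x$ is real with $|x|\le\rho\cosh h$, then
\begin{equation}\label{sph}
(1-t)^l|\Phi_l(x)|\le(l+1)q^{-l/2}e^{l(h-t)}\le2(l+1)\,\Phi_l(\rho\cosh(h-t)).
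\end{equation}
If $b_{k,l}$ is the probability that the simple random walk on $\Ga$ is at distance $l$ from the identity at time $k$, then $\sum_lb_{k,l}\Phi_l(x)=x^k$.

\begin{lem}\label{correct}
Let $W$ be a finite group and $N$ a subgroup. Let $\pi$ be a finite dimensional unitary representation of $W$ without nonzero $N$-fixed vectors. For every cocycle $c:E\to W$ there is a cocycle $c'$ with $c'(e)\in Nc(e)$ for all $e$, such that
$$
\|T_{\pi\circ c'}\|\le\rho\qquad\text{and}\qquad m(c\ne c')\le4h(\pi\circ c).
$$
\end{lem}

\begin{proof}
Given $a>0$, define $\ep$ by $\rho+2\ep=\rho\cosh(a/2)$, and put $t=\min(a,1/2,\tau(\ep)/2)$. We claim that if $h=h(\pi\circ c)\ge a$, then there is $c'$ with $c'(e)\in Nc(e)$ and
\begin{equation}\label{step}
m(c\ne c')\le2t,\qquad h(\pi\circ c')\le h-t/2 .
\end{equation}

For each edge of $Y_j$ choose independently an element of $N$: the identity with probability $1-t$, and a uniform element with probability $t$. This defines $\xi:E\to N$ with $\Ex\,\pi(\xi(e))^{\pm1}=1-t$. Put $c'=\xi c$, $u=\pi\circ c$ and $u'=\pi\circ c'$. By Markov's inequality, $m(c\ne c')\le2t$ with probability at least $1/2$. Write
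$$
\la_0=\rho\cosh(h-t),\qquad \la_1=\rho\cosh(h-t/2),
$$
so that $\la_0<\la_1$ and $\la_1\ge\rho+2\ep$. Let $Q$ be the spectral projection of $T_u$ for $[\rho+\ep,\infty)$. By Proposition \ref{base} its range has a finite orthonormal basis $g_1,\dots,g_D$. Consider the nonnegative random variable
$$
\Sigma=\sum_{i=1}^D\langle T_{u'}^{2k}g_i,g_i\rangle .
$$

Suppose that $m(c\ne c')\le2t$ and $\|T_{u'}\|>\la_1$. By Proposition \ref{base} and symmetry, $T_{u'}$ has a unit eigenvector $f$ with eigenvalue $\la>\la_1$. Lemma \ref{stable}(2), with $u$ and $u'$ exchanged, gives $\|(T_u-\la)f\|\le\ep/2$. Since $\la\ge\rho+2\ep$, it follows that $\|(1-Q)f\|\le1/2$. Therefore
\begin{equation}\label{big}
\Sigma\ge\la^{2k}\|Qf\|^2\ge\tfrac34\la_1^{2k}.
\end{equation}

Next we estimate $\Ex\Sigma$. If $y$ has trivial stabilizer, the path from $y$ spelled by a reduced word $\ga$ projects to distinct edges of $Y_j$ for all large $j$. By independence and dominated convergence,
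$$
\lim_{j\to\infty}\Ex\langle U_{u'}(\ga)g_i,g_i\rangle=(1-t)^{|\ga|}\langle U_u(\ga)g_i,g_i\rangle .
$$
Using \eqref{sph} we obtain
$$
\lim_{j\to\infty}\Ex\Sigma=\sum_{i=1}^D\sum_{l\le2k}b_{2k,l}(1-t)^l\langle\Phi_l(T_u)g_i,g_i\rangle\le2D(2k+1)\la_0^{2k}.
$$
Choose first $k$ and then $j$ so that $\Ex\Sigma<\frac14\la_1^{2k}$. Then \eqref{big} has probability less than $1/3$. So \eqref{step} holds with positive probability, and the claim is proved.

Apply the claim with $a=1$ as long as the excess is at least $1$, then with $a=1/2$ as long as it is at least $1/2$, then with $a=1/3$, and so on. Each value of $a$ is used finitely often, since $t$ depends only on $a$. The measures of the successive changes add up to at most $4h(\pi\circ c)$. By the Borel--Cantelli lemma the cocycles stabilize at almost every edge. The corresponding operators converge strongly, so the limit has norm at most $\rho$.
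\end{proof}

\begin{thm}\label{ramtower}
Let $(G_\al)_{\al<\eta}$ be an admissible sequence of metrizable profinite groups, of countable length $\eta$. Then $\Yb$ has a bipartite Ramanujan extension $\Xb$ whose canonical tower over $\Yb$ reaches $\Xb$ at height $\eta$, and in which $\Xb_{\al+1}\to\Xb_\al$ is a $G_\al$-extension for every $\al<\eta$.
\end{thm}

\begin{proof}
We use the notation of Section \ref{towers}, with $Z=G$. Fix a removable set $A$ with $0<m(A)<(1-\rho)/4$. Each $w_i$ has the form $z\mapsto g(z)z$ with $g$ locally constant, so it commutes with right multiplication by some open subgroup. We can therefore choose open normal subgroups $G=N_0\supset N_1\supset\cdots$, with trivial intersection, such that $w_1,\dots,w_n$ induce permutations of $G/N_n$. Put $\Hcal_n=L^2_0(G/N_n)$.

We construct inductively finite valued cocycles $c_n:E\to G$ and disjoint sets $A_1,\dots,A_n\subset A$ of positive measure, with $\sum_{i\le n}m(A_i)<m(A)$. Let $w^{(n)}(e)$ be $w_i$ on $A_i$ for $i\le n$, and the identity elsewhere. The inductive requirement is that $c_nw^{(n)}$, acting on $\Hcal_n$, has excess zero. This is vacuous for $n=0$. The passage from $n$ to $n+1$ has two steps.

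First, $G$ and $w_1,\dots,w_n$ generate a finite group of permutations of $G/N_{n+1}$, which preserves $\Hcal_n$. Its subgroup $N_n/N_{n+1}$ acts trivially on $\Hcal_n$ and has no nonzero fixed vector in $\Hcal_{n+1}\ominus\Hcal_n$. Apply Lemma \ref{correct} to the latter representation. We obtain $c_n'$, with $c'_n(e)\in N_nc_n(e)$, such that $c'_nw^{(n)}$ has excess zero on all of $\Hcal_{n+1}$.

Second, by Lemma \ref{stable}(3) we can choose $A_{n+1}$ so small that $c'_nw^{(n+1)}$ has excess at most $2^{-n}$ on $\Hcal_{n+1}$. Apply Lemma \ref{correct} again, with $W=\Sym(G/N_{n+1})$ and $N=G/N_{n+1}$. This gives $c_{n+1}$ satisfying the inductive requirement, with $m(c_{n+1}\ne c'_n)\le4\cdot2^{-n}$.

For almost every $e$ we have $c_{n+1}(e)\in N_nc_n(e)$ for all large $n$. Hence $c_n$ converges almost everywhere to a cocycle $c:E\to G$. Define $\beta$ and $\Xb$ by \eqref{beta}. Then $c_n(e)w^{(n)}(e)\to\beta(e)$ strongly on $L^2(G)$ for almost every $e$. Passing to the limit gives $|\langle T_\beta f,f\rangle|\le\rho\|f\|^2$ for every $k$ and every $f\in L^2(Y;\Hcal_k)$. So $\|T_\beta\|\le\rho$. As $T_\beta$ is the restriction of $T$ to $L^2(X)\ominus L^2(Y)$, the system $\Xb$ is bipartite Ramanujan.

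Finally, every nontrivial irreducible representation $\pi$ of $G$ occurs in $L^2_0(G)$. By \eqref{lip},
$$
\kappa(\pi\circ c)\ge\kappa(\beta)-4m(A)\ge2(1-\rho)-4m(A)>4m(A),
$$
so Proposition \ref{tower} applies.
\end{proof}

\begin{thm}\label{main}
For every $2\le r<\infty$ and every countable ordinal $\eta\ge1$ there is an essentially free $F_r$-system which is distal of rank $\eta$ and bipartite Ramanujan. In particular it is strongly ergodic, and its gap equals
$$
1-\frac{\sqrt{2r-1}}{r},
$$
the maximum over all nonatomic $F_r$-systems.
\end{thm}

\begin{proof}
Apply Theorem \ref{ramtower} with $G_\al=(\Z/2\Z)^{\mathbb N}$, and then Lemma \ref{trunc}. The resulting factor contains $\Yb$, so it is essentially free, nonatomic and bipartite. It inherits the Ramanujan bound from $\Xb$. The last assertion follows from \eqref{AB}.
\end{proof}

\section{Other acting groups}\label{other}

A group is \emph{large} if some subgroup of finite index maps onto $F_2$. Examples include $F_\infty$, $SL_2(\Z)$, the fundamental groups of closed hyperbolic surfaces, and the nonabelian right-angled Artin groups.

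\begin{cor}\label{large}
Let $\Ga$ be a countable large group and $\eta\ge1$ a countable ordinal. Then there is a $\Ga$-system with spectral gap which is distal of rank $\eta$.
\end{cor}

\begin{proof}
Let $\Ga_0$ have finite index in $\Ga$ and map onto $F_2$. Regard a tower $(\Xb_\al)_{\al\le\eta}$ given by Theorem \ref{ramtower} as a tower of $\Ga_0$-systems. Let $\Xb'_\al$ be the induced $\Ga$-system on $\Ga/\Ga_0\times X_\al$. An $L^2$-bounded almost invariant sequence on $X'_\eta$ is asymptotically constant on the copy of $X_\eta$ over the identity coset. Translating by coset representatives shows that it is asymptotically constant on $X'_\eta$. So $\Xb'_\eta$ has spectral gap.

The system $\Xb'_0$ is profinite, and $\Xb'_{\al+1}\to\Xb'_\al$ is a group extension. Consider a finitely generated invariant module over $\Xb'_\al$ in $L^2(X'_\eta)$. Its restriction to the identity coset is a finitely generated $\Ga_0$-invariant module over $\Xb_\al$, and so lies in $L^2(X_{\al+1})$. By invariance the whole module lies in $L^2(X'_{\al+1})$. Thus the induced tower is canonical over $\Xb'_0$, and Lemma \ref{trunc} applies.
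\end{proof}

A group with a noncompact strongly ergodic distal action is neither amenable nor Kazhdan. The converse fails, even for residually finite groups.

\begin{exa}
Let $\Ga=\Lambda\times\Z$ with $\Lambda=SL_3(\Z)$, and let $\Xb$ be a strongly ergodic distal $\Ga$-system. The $\Lambda$-invariant sets form a strongly ergodic $\Z$-system, which is finite by Rokhlin's lemma. So $\Xb$ has finitely many $\Lambda$-ergodic components, each preserved by a subgroup $\Lambda\times k\Z$ with $k\ge1$. Restricting the invariant modules of the distal tower shows that each component is a distal $\Lambda$-system. It is therefore compact, by property (T) \cite{IT}. The centralizer of an ergodic compact system is compact. Hence $\Lambda\times k\Z$, and with it $\Ga$, has precompact image in $\Aut(X,\mu)$. That is, $\Xb$ is compact.
\end{exa}

\begin{rem}
Three questions are not settled here. We do not characterize the groups which satisfy the conclusion of Corollary \ref{large}. We obtain the optimal gap only for profinite fibres, whereas Theorem \ref{anybase} gives a positive gap for arbitrary fibres over any base that has one. Finally, the systems of Theorem \ref{main} have the simple eigenvalue $-1$. It does not affect the gap, but our method cannot remove it, since Proposition \ref{near} controls only the top of the spectrum.
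\end{rem}

\begin{thebibliography}{99}

\bibitem{AY}
H. Araki and S. Yamagami, \emph{An inequality for Hilbert--Schmidt norm}, Comm. Math. Phys. \textbf{81} (1981), 89--96.

\bibitem{BF}
F. Beleznay and M. Foreman, \emph{The complexity of the collection of measure-distal transformations}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 929--962.

\bibitem{BC}
C. Bordenave and B. Collins, \emph{Eigenvalues of random lifts and polynomials of random permutation matrices}, Ann. of Math. \textbf{190} (2019), 811--875.

\bibitem{BGS}
J. Bourgain, A. Gamburd and P. Sarnak, \emph{Affine linear sieve, expanders, and sum-product}, Invent. Math. \textbf{179} (2010), 559--644.

\bibitem{Cs}
P. Csikv\'ari, \emph{Lower matching conjecture, and a new proof of Schrijver's and Gurvits's theorems}, J. Eur. Math. Soc. \textbf{19} (2017), 1811--1844.

\bibitem{Ga}
D. Gaboriau, \emph{Orbit equivalence and measured group theory}, Proceedings of the ICM (Hyderabad, 2010); arXiv:1009.0132.

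\bibitem{Gl}
E. Glasner, \emph{Ergodic theory via joinings}, Math. Surveys Monogr. 101, Amer. Math. Soc., 2003.

\bibitem{GW1}
E. Glasner and B. Weiss, \emph{Distal strongly ergodic actions}, Groups Geom. Dyn. \textbf{16} (2022), 333--340.

\bibitem{GW2}
E. Glasner and B. Weiss, \emph{A generic distal tower of arbitrary countable height over an arbitrary infinite ergodic system}, arXiv:2005.06780.

\bibitem{Ha}
U. Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem{HPS}
C. Hall, D. Puder and W. F. Sawin, \emph{Ramanujan coverings of graphs}, Adv. Math. \textbf{323} (2018), 367--410.

\bibitem{HL}
O. J. Heilmann and E. H. Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. \textbf{25} (1972), 190--232.

\bibitem{HMV}
C. Houdayer, A. Marrakchi and P. Verraedt, \emph{Strongly ergodic equivalence relations: spectral gap and type III invariants}, arXiv:1704.07326.

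\bibitem{IT}
T. Ibarluc\'ia and T. Tsankov, \emph{A model-theoretic approach to rigidity of strongly ergodic, distal actions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{54} (2021); arXiv:1808.00341.

\bibitem{ITD}
A. Ioana and R. Tucker-Drob, \emph{Weak containment rigidity for distal actions}, Adv. Math. \textbf{302} (2016); arXiv:1507.05357.

\bibitem{Ke}
H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

\bibitem{MSS1}
A. Marcus, D. Spielman and N. Srivastava, \emph{Interlacing families I: Bipartite Ramanujan graphs of all degrees}, Ann. of Math. \textbf{182} (2015), 307--325.

\bibitem{MSS4}
A. Marcus, D. Spielman and N. Srivastava, \emph{Interlacing families IV: Bipartite Ramanujan graphs of all sizes}, Proc. 56th FOCS (2015); arXiv:1505.08010.

\bibitem{Ma}
B. Maurey, \emph{Construction de suites sym\'etriques}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{288} (1979), 679--681.

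\bibitem{Z}
R. J. Zimmer, \emph{Random walks on compact groups and the existence of cocycles}, Israel J. Math. \textbf{26} (1977), 84--90.

\end{thebibliography}

\end{document}
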